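# A short proof of global regularity for the 3D quasi-geostrophic system with Ekman pumping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novack and Vasseur proved that the 3D quasi-geostrophic system with Ekman pumping has global classical solutions for large data. We give a short, self-contained proof. As boundary unknown we take the half-Laplacian of the Dirichlet trace of the stream function, in place of its Neumann trace. This unknown solves the critical SQG equation with a force of order 1/4. Two maximum principles and one integration along characteristics then give the Beale–Kato–Majda bound. The proof uses no De Giorgi iteration, Littlewood–Paley theory or Hölder bootstrap.

## 1. Introduction

Let $\Omega=\{X=(x,z):x\in\mathbb R^2,\ z>0\}$. For a stream function $\Psi(t,X)$, put
$$v=\nabla\Psi,\qquad U=\nabla_x^\perp\Psi,\qquad \omega=\Delta\Psi .$$
Let $\psi,u,\theta$ be the traces of $\Psi,U,-\partial_z\Psi$ on $\{z=0\}$. The system is
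$$\partial_t\omega+U\cdot\nabla_x\omega=0\quad\text{in }\Omega,\qquad 
\partial_t\theta+u\cdot\nabla_x\theta=\Delta_x\psi\quad\text{on }\mathbb R^2. \tag{QG}$$
It involves only $v$, so we fix the additive constant in $\Psi$ by requiring $\Psi(t)\in L^6(\Omega)$.

Let $\mathcal G^s$ be the closed subspace of gradient fields in $H^s(\Omega;\mathbb R^3)$, and let $\mathcal G^\infty=\bigcap_s\mathcal G^s$. A *solution* on $[0,T]$ with datum $v_0$ is a field $v\in L^\infty(0,T;\mathcal G^3)$ that satisfies (QG) integrated in time from $v_0$. It is *smooth* if it is $C^\infty$ in time with values in every $\mathcal G^k$.

Throughout, $C$ denotes absolute constants, and $K$ denotes constants that depend only on an upper bound for $\|v_0\|_{H^3}$. In particular, $K$ is independent of time. A subscript $s$, $k$ or $n$ indicates further dependence on that index.

**Theorem.** *Let $s\ge3$ be real and $v_0=\nabla\Psi_0\in\mathcal G^s$. Then (QG) has a solution*
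$$v\in C([0,\infty);H^s)\cap C^1([0,\infty);H^2),$$
*which is unique on every $[0,T]$ and satisfies*
$$\|v(t)\|_{H^s}\le \exp(K_se^{Kt})\,\|v_0\|_{H^s}. \tag{1.1}$$
*If $v_0\in\mathcal G^\infty$, the solution is smooth, and $\Psi\in C^\infty([0,\infty)\times\overline\Omega)$.*

In particular $v$ is $C^1$ in space and time up to the boundary, the boundary equation holds pointwise, and $\omega$ is continuous and constant along particle paths.

### Previous results

The theorem, with an unspecified bound $C(T,s)$ in place of (1.1), is due to Novack and Vasseur [NV]. Theirs is the only earlier proof that I know. Global weak solutions were constructed in [DG], and without Ekman pumping in [PV].

When $\omega=0$, (QG) is the critical SQG equation. Its global regularity was proved by Kiselev, Nazarov and Volberg [KNV] and by Caffarelli and Vasseur [CaV]. Other proofs are in [KN, CoV, CTV], and Caselli [Ca] recently gave a particularly short one. The proof in [CTV] allows a bounded force.

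These results do not cover (QG). Novack and Vasseur split $\Psi=\Psi_1+\Psi_2$, where $\Psi_1$ is harmonic and has the same *Neumann* trace as $\Psi$. Then $\theta$ solves an SQG-type equation with an additional drift and the force $\Delta_x\Psi_2|_{z=0}$. The conserved quantities do not bound this force in $L^\infty$.

### What is new

We split off the harmonic function with the same *Dirichlet* trace. Its normal derivative $\phi=(-\Delta_x)^{1/2}\psi$ differs from $\theta$ by a potential of the transported quantity $\omega$. The material derivative of that potential is a commutator. Hence $\phi$ solves critical SQG with no additional drift and with a force of lower order (Lemma 1). I have not found this reduction in the literature. It permits the following replacements.

| Step | In [NV] | Here |
|---|---|---|
| $L^\infty$ bound | De Giorgi iteration | Evaluation at a maximum (Lemma 2) |
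| Hölder bound | A second iteration, an isoperimetric lemma, and oscillation decay with BMO drift | One explicit modulus of continuity (Lemmas 3 and 4) |
| Almost-Lipschitz bound | Repeated potential-theoretic bootstrap and Besov estimates | One integration along characteristics (Lemma 5) |

The constants in these lemmas are independent of time, which gives the rate (1.1). Sections 2–4 contain the whole a priori estimate. Section 5 is the usual energy method. It includes local existence and non-integer $s$, so no result about (QG) or SQG is assumed.

Several ideas are borrowed. Preservation of a modulus of continuity comes from [KNV]. Lower bounds for the dissipation, and its use to control velocity increments, come from [Ki, CoV, CTV]. Lemma 3 is a linear form of such bounds; quadratic forms are derived from the harmonic extension in [Ca]. The commutator in Lemma 5 is of the type used in [CET], and the final Gronwall argument is that of [BKM].

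### Tools

Besides the Sobolev, Morrey, trace and extension theorems, we use two textbook inequalities.

* **Calderón–Zygmund** ([St, Ch. II], after odd reflection). If $\nabla f\in H^1(\Omega)$ and $f|_{z=0}=0$, then $\|\nabla^2f\|_p\le Cp\|\Delta f\|_p$ for $2\le p<\infty$.
* **Moser** ([Ta, Ch. 13, §3], after extension). If $|\alpha|+|\beta|\le n$, then on $\Omega$
$$\|\partial^\alpha f\,\partial^\beta g\|_2\le C_n\big(\|f\|_\infty\|g\|_{H^n}+\|g\|_\infty\|f\|_{H^n}\big).$$

We write $[f]_{1/2}$ for the Hölder seminorm of exponent $1/2$.

## 2. The boundary equation

In Sections 2–4, $v$ is a smooth solution on $[0,T)$. We start from the classical bounds
$$\|v(t)\|_2\le K,\qquad \|\omega(t)\|_p=\|\omega(0)\|_p\le K\quad(2\le p\le\infty). \tag{2.1}$$
The first is the energy inequality, which is reproved independently in §5.2. The second holds because $\omega$ is transported by a measure-preserving flow.

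Let $\Lambda=(-\Delta_x)^{1/2}$, so that
$$\Lambda f(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\mathbb R^2}\frac{f(x)-f(x+y)}{|y|^3}\,dy .$$
Let $\Gamma(X)=1/(2\pi|X|)$. Then $P=-\partial_z\Gamma=z/(2\pi|X|^3)$ is the Poisson kernel, that is, the kernel of $e^{-z\Lambda}$. Define
$$\Phi=e^{-z\Lambda}\psi,\qquad \phi=\Lambda\psi .$$

By the trace theorem and Plancherel, $\|\nabla\Phi\|_{H^k}\le C_k\|v\|_{H^k}$, and $\phi$ is smooth in time with values in every $H^k(\mathbb R^2)$. In particular $\phi\to0$ as $|x|\to\infty$, locally uniformly in $t$. Moreover,
$$\|\phi\|_\infty+\|\nabla_x\phi\|_\infty+\|\nabla^2\Phi\|_\infty\le C\!\int(1+|\xi|)|\hat\phi|\,d\xi\le C\|\phi\|_{H^{5/2}}\le K\quad\text{at }t=0. \tag{2.2}$$

We have $\nabla\Phi(\cdot,0)=(\nabla_x\psi,-\phi)$, and $\nabla\Phi(\cdot,z)=\nabla\Gamma(\cdot,z)*\phi$ for $z>0$. The kernel $\nabla^2\Gamma(\cdot,z)$ has integral zero, so
$$\nabla^2\Phi(x,z)=\int_{\mathbb R^2}\nabla^2\Gamma(y,z)\big(\phi(x-y)-\phi(x)\big)\,dy,\qquad |\nabla^2\Gamma(X)|\le C|X|^{-3}. \tag{2.3}$$
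Finally, $\Psi-\Phi$ vanishes on the boundary and has Laplacian $\omega$. Hence
$$\|\nabla^2(\Psi-\Phi)\|_p\le Kp\qquad(2\le p<\infty). \tag{2.4}$$

**Lemma 1.** *The function $\phi$ solves*
$$\partial_t\phi+u\cdot\nabla_x\phi+\Lambda\phi=F,\qquad u=\nabla_x^\perp\Lambda^{-1}\phi, \tag{2.5}$$
*where*
$$|F(x)|\le K+K\int_{\mathbb R^2}\frac{|\phi(x+y)-\phi(x)|}{|y|^{9/4}}\,dy. \tag{2.6}$$

*Proof.* Integrate the identity $\partial_z\big[e^{-z\Lambda}(\partial_z+\Lambda)\Psi\big]=e^{-z\Lambda}\omega$ over $z>0$. With $Y=(y,z)$, this gives
$$\phi(x)=\theta(x)-\int_\Omega P(x-y,z)\,\omega(Y)\,dY .$$
Apply $\partial_t+u(x)\cdot\nabla_x$. Since $P\in L^1(\Omega)+L^2(\Omega)$, we may put the derivatives on $\omega$. Using (QG) and $\Delta_x\psi=-\Lambda\phi$, we get (2.5) with
$$
\begin{aligned}
F(x)&=\int_\Omega P(x-y,z)\,\big(U(Y)-u(x)\big)\cdot\nabla_y\omega(Y)\,dY\\
&=\int_\Omega \nabla_xP(x-y,z)\cdot\big(U(Y)-u(x)\big)\,\omega(Y)\,dY .
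\end{aligned}
$$
Here we integrated by parts in $y$ for each $z>0$, using $\nabla_y\cdot U=0$.

To prove (2.6), translate so that $x=0$. Then $|F(0)|\le C(I+J)$, where
$$I=\int_\Omega\frac{|\nabla_x(\Psi-\Phi)(Y)|}{|Y|^3}|\omega(Y)|\,dY,\qquad 
J=\int_\Omega\frac{|\nabla_x\Phi(Y)-\nabla_x\Phi(0)|}{|Y|^3}|\omega(Y)|\,dY .$$

The field $\nabla_x(\Psi-\Phi)$ vanishes on the boundary. By (2.4) with $p=6$ and Morrey's inequality, it is at most $K|Y|^{1/2}$ in size. Since $|Y|^{-5/2}\in L^1(\Omega)+L^2(\Omega)$, (2.1) gives $I\le K$.

For $J$, identify $\eta\in\mathbb R^2$ with $(\eta,0)$ and put $Q(Y,\eta)=\nabla_x\Gamma(Y-\eta)-\nabla_x\Gamma(-\eta)$. Since $\nabla_x\Gamma$ is odd in $x$ and is $O(|X|^{-2})$, the integral of $Q(Y,\cdot)$ over $\{\varepsilon<|\eta|<1/\varepsilon\}$ tends to $0$ with $\varepsilon$. Therefore
$$\nabla_x\Phi(Y)-\nabla_x\Phi(0)=\int_{\mathbb R^2}Q(Y,\eta)\big(\phi(\eta)-\phi(0)\big)\,d\eta .$$
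By Tonelli and Hölder,
$$J\le\|\omega\|_{12}\int_{\mathbb R^2}\kappa(\eta)\,|\phi(\eta)-\phi(0)|\,d\eta,\qquad 
\kappa(\eta)=\big\||Y|^{-3}Q(Y,\eta)\big\|_{L^{12/11}(\Omega,\,dY)} .$$
For $|\eta|=1$, the function $|Y|^{-3}Q(Y,\eta)$ is $O(|Y|^{-2})$ near $0$, $O(|Y-\eta|^{-2})$ near $\eta$, and $O(|Y|^{-3})$ at infinity. So $\kappa(\eta)$ is finite. Also $\kappa$ is radial and homogeneous of degree $-5+3\cdot\frac{11}{12}=-\frac94$. Thus $\kappa(\eta)=C|\eta|^{-9/4}$. ∎

## 3. Two maximum principles

**Lemma 2.** *For all $t<T$, $\|\phi(t)\|_\infty\le K$.*

*Proof.* Suppose that $|\phi|$ reaches a level $M>\|\phi(0)\|_\infty$. By (2.2), it suffices to show that $M\le K$. Take the first time at which this happens, and a point $x$ with $|\phi(x)|=M$. We may assume $\phi(x)=M$, since the argument for $-\phi$ is identical.

Put $D=\Lambda\phi(x)$. The integrand defining $D$ is nonnegative. At this point $\partial_t\phi\ge0$ and $\nabla_x\phi=0$, so $D\le F(x)$. Splitting the integral in (2.6) at $|y|=\rho$ gives
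$$D\le K+K\rho^{3/4}D+K\rho^{-1/4}M .$$
Choosing $\rho$ small yields $D\le K(1+M)$.

Next, $P(\cdot,z)$ has integral $1$ and $P(y,z)\le z/(2\pi|y|^3)$. Hence $M-e^{-z\Lambda}\phi(x)\le zD$ for every $z>0$. By Cauchy–Schwarz in Fourier variables and the trace theorem,
$$\|e^{-z\Lambda}\phi\|_\infty\le Cz^{-3/2}\|\psi\|_{\dot H^{1/2}}\le Cz^{-3/2}\|v\|_2 .$$
Thus $M\le Kz(1+M)+Kz^{-3/2}$. Choosing $z$ small gives $M\le K$. ∎

Call $m:(0,\infty)\to(0,\infty)$ *admissible* if $m$ is increasing and $m(r)/\sqrt r$ is nonincreasing. Say that $\phi$ *obeys* $m$ at a given time if $|\phi(x+h)-\phi(x)|\le m(|h|)$ for all $x$ and all $h\neq0$.

An admissible $m$ satisfies $m(|y|)\le m(z)\big(1+\sqrt{|y|/z}\big)$. So if $\phi$ obeys it, (2.3) gives
$$|\nabla^2\Phi(x,z)|\le C\,\frac{m(z)}z . \tag{3.1}$$

The next lemma says that, where the modulus is attained, the dissipation controls the increments of both $\phi$ and $u$.

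**Lemma 3.** *Suppose that $\phi$ obeys an admissible $m$ and that $\phi(x+h)-\phi(x)=m(r)$, where $r=|h|>0$. Put $D=\Lambda\phi(x+h)-\Lambda\phi(x)$. Then, with an absolute constant $C_0$,*
$$m(r)\le C_0rD,\qquad |u(x+h)-u(x)|\le C_0rD .$$

*Proof.* Let $V(z)=\nabla\Phi(x+h,z)-\nabla\Phi(x,z)$. Then
$$|V(0)|^2=|u(x+h)-u(x)|^2+m(r)^2 .$$
The function $g=\phi(\cdot+h)-\phi$ has a global maximum at $x$, and $D=\Lambda g(x)$. So (2.3) gives
$$|V'(z)|\le C\int_{\mathbb R^2}\frac{g(x)-g(x-y)}{|y|^3}\,dy\le CD\qquad(z>0).$$
For $\lambda\ge1$, (3.1) and admissibility give
$$|V(\lambda r)|\le C\,\frac{m(\lambda r)}{\lambda}\le C\lambda^{-1/2}m(r)\le C\lambda^{-1/2}|V(0)| .$$
Fix an absolute $\lambda$ for which the last expression is at most $\frac12|V(0)|$. Then
$$|V(0)|\le2\,|V(0)-V(\lambda r)|\le C\lambda rD .\qquad∎$$

**Lemma 4.** *For all $t<T$ and $z>0$,*
$$[\phi]_{1/2}+[u]_{1/2}+\|F\|_\infty\le K,\qquad |\nabla^2\Phi(x,z)|\le Kz^{-1/2}.$$

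*Proof.* For a small $\ell>0$, to be chosen, set
$$m(r)=\frac1{C_0}\log\Big(1+\sqrt{r/\ell}\Big).$$
This function is admissible, and $C_0\,r\,m'(r)\le\frac12$. Whenever $\phi$ obeys $m$, (2.6) and scaling give
$$\|F\|_\infty\le K+K\int_{\mathbb R^2}\frac{m(|y|)}{|y|^{9/4}}\,dy\le K(1+\ell^{-1/4}). \tag{3.2}$$

Let $M\ge1$ be the bound from Lemma 2, and let $a=(e^{2C_0M}-1)^2$, so that $m(a\ell)=2M$. Since $m(r)/r$ decreases,
$$m(r)\le2M\quad\Longrightarrow\quad \frac{m(r)}r\ge\frac{2M}{a\ell}. \tag{3.3}$$
Take $\ell$ so small that $2M/(a\ell)$ exceeds the bound for $\|\nabla_x\phi(0)\|_\infty$ in (2.2). Then at $t=0$,
$$\phi(x+h)-\phi(x)<m(|h|)\qquad\text{for all }x\text{ and all }h\ne0. \tag{3.4}$$

Suppose that (3.4) fails at some time $t_1<T$. The set of $(t,x,h)$ with $t\le t_1$ where it fails is compact. Indeed, $|h|$ is bounded below because $\phi$ is Lipschitz and $m'(0+)=\infty$. It is bounded above by $a\ell$. Then $|x|$ is bounded because $\phi$ vanishes at infinity.

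So there is a first time $t>0$ of failure. At that time $\phi$ obeys $m$, and $\phi(x+h)-\phi(x)=m(r)$ for some $x$ and $h$, with $r=|h|>0$. By maximality,
$$\nabla_x\phi(x+h)=\nabla_x\phi(x)=m'(r)\,h/r .$$
Subtract (2.5) at the two points and use Lemma 3:
$$0\le\partial_t\big(\phi(x+h)-\phi(x)\big)\le m'(r)\,|u(x+h)-u(x)|-D+2\|F\|_\infty\le-\tfrac12D+2\|F\|_\infty .$$
Combining this with (3.3), Lemma 3 and (3.2), we obtain
$$\frac{2M}{a\ell}\le\frac{m(r)}r\le C_0D\le4C_0\|F\|_\infty\le K(1+\ell^{-1/4}).$$
Here $M$, $a$ and $K$ are independent of $\ell$. This is a contradiction once $\ell$ is small, depending only on the bound for $\|v_0\|_{H^3}$.

With this $\ell$, $\phi$ obeys $m$ at all times, and $m(r)\le K\sqrt r$. This bounds $[\phi]_{1/2}$. By (3.2) and (3.1), it also gives $\|F\|_\infty\le K$ and $|\nabla^2\Phi|\le Kz^{-1/2}$. Finally, integrate $\nabla^2\Phi$ along the three segments
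$$(x,0)\to(x,|h|)\to(x+h,|h|)\to(x+h,0)$$
to get $|u(x+h)-u(x)|\le K|h|^{1/2}$. ∎

## 4. The logarithmic Lipschitz bound

On harmonic extensions, $\Lambda$ acts as $-\partial_z$. So the dissipation becomes transport towards the boundary at unit speed.

**Lemma 5.** *For $t<T$ and $0<z\le1$, we have $|\nabla^2\Phi(t,x,z)|\le K\log(e/z)$.*

*Proof.* Let $W=\partial_i\partial_j\Phi$ be any second derivative, and let $G=\partial_i\partial_j\Gamma$. Then $W(\cdot,z)=G(\cdot,z)*\phi$ and $\Lambda W=-\partial_zW$. Convolve (2.5) with $G(\cdot,z)$, and integrate by parts using $\nabla_x\cdot u=0$:
$$
\begin{aligned}
(\partial_t+u(x)\cdot\nabla_x-\partial_z)W
&=G*F+\int G(x-y,z)\,\big(u(x)-u(y)\big)\cdot\nabla_y\phi(y)\,dy\\
&=G*F+\int\nabla_xG(x-y,z)\cdot\big(u(x)-u(y)\big)\big(\phi(y)-\phi(x)\big)\,dy .
\end{aligned}
$$
By Lemma 4, the right side is bounded in absolute value by
$$K\int_{\mathbb R^2}\big(|G(y,z)|+|y|\,|\nabla_xG(y,z)|\big)\,dy\le K\int_{\mathbb R^2}\frac{dy}{(|y|^2+z^2)^{3/2}}\le\frac Kz .$$

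Let $\gamma'(\tau)=u(\tau,\gamma(\tau))$ with $\gamma(t)=x$. Follow the characteristic $(\tau,\gamma(\tau),z+t-\tau)$ backwards from $\tau=t$ until it reaches time $0$ or height $1$. There $|W|\le K$, by (2.2) or by Lemma 4 respectively. Hence
$$|W(t,x,z)|\le K+K\int_z^1\frac{dz'}{z'} .\qquad∎$$

**Proposition 6.** *Every smooth solution satisfies*
$$\|\nabla v(t)\|_\infty\le K\log\big(e+\|v(t)\|_{H^3}\big).$$

*Proof.* Put $\delta=(e+\|v\|_{H^3})^{-2}$ and $p=\log(1/\delta)\ge2$. Given $X=(x,z)\in\Omega$, let $B$ be the ball of radius $\delta$ centred at $(x,z+2\delta)$. Compare $\nabla v(X)$ with the average of $\nabla v=\nabla^2\Phi+\nabla^2(\Psi-\Phi)$ over $B$. Since $[\nabla v]_{1/2}\le C\|v\|_{H^3}$,
$$|\nabla v(X)|\le C\delta^{1/2}\|v\|_{H^3}+\sup_B|\nabla^2\Phi|+C\delta^{-3/p}\|\nabla^2(\Psi-\Phi)\|_p .$$
The first term is at most $C$. The second is at most $Kp$ by Lemmas 4 and 5, because $B$ lies above height $\delta$. The third is at most $Kp$ by (2.4), because $\delta^{-3/p}=e^3$. ∎

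## 5. The energy method

### 5.1. The equation for $v$

We use the gradient formulation of [PV, NV]. For an integer $k\ge1$, put
$$E_k(v)=\sum_{|\alpha|\le k}\|\partial_x^\alpha v\|_2^2+\sum_{|\beta|\le k-1}\|\partial^\beta\operatorname{div}v\|_2^2 .$$
On gradient fields, $E_k(v)$ is comparable to $\|v\|_{H^k}^2$. This is because the identity $\partial_z^2\Psi=\omega-\Delta_x\Psi$ removes all repeated $z$-derivatives of $\Psi$.

Let $\mathbb P$ be the orthogonal projection of $L^2(\Omega;\mathbb R^3)$ onto $\mathcal G^0$. It commutes with horizontal translations, hence with horizontal Fourier multipliers. It preserves the divergence and the normal trace, as one sees by testing $w-\mathbb Pw$ against $\nabla\chi$ with $\chi\in C_c^\infty(\mathbb R^3)$. Thus $E_k(\mathbb Pw)\le E_k(w)$, and $\mathbb P$ is bounded on each $H^k$.

Put $Av=\Lambda\nabla\Phi$, with $\Phi=e^{-z\Lambda}\psi$ as before. The operator $A$ is bounded from $\mathcal G^{k+1}$ to $\mathcal G^k$ and commutes with horizontal multipliers. The field $Av$ has divergence $0$ and outward normal trace $-\Delta_x\psi$. By Green's formula,
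$$\langle Av,v\rangle=\|\nabla_x\psi\|_2^2\ge0 .$$

The system (QG) is equivalent to
$$\partial_tv+\mathbb P(U\cdot\nabla_xv)+Av=0. \tag{5.1}$$
Indeed, $\operatorname{div}(U\cdot\nabla_xv)=U\cdot\nabla_x\omega$, because $\nabla_x^\perp\partial_j\Psi\cdot\nabla_x\partial_j\Psi=0$ for each $j$. So the divergence and the normal trace of (5.1) are the two equations of (QG). Conversely, an element of $\mathcal G^1$ with zero divergence and zero normal trace vanishes, by even reflection of its potential and Liouville's theorem. Apply this to the time integral of the left side of (5.1). In particular, every solution is Lipschitz in time with values in $H^2$.

### 5.2. Two energy estimates

Let $v$ and $\tilde v$ be solutions. Subtract their equations and pair with $v-\tilde v$. Transport by $\tilde U$ contributes zero, and $A\ge0$, so
$$\frac d{dt}\|v-\tilde v\|_2^2\le2\|\nabla v\|_\infty\|v-\tilde v\|_2^2 . \tag{5.2}$$
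This proves uniqueness. Taking $v=0$ gives the energy inequality used in (2.1).

For a smooth solution we also have
$$\frac d{dt}E_k(v)\le C_k\|\nabla v\|_\infty E_k(v). \tag{5.3}$$
To prove this, apply $\partial_x^\alpha$ with $|\alpha|\le k$ to (5.1), and pair with $\partial_x^\alpha v$. Apply $\partial^\beta$ with $|\beta|\le k-1$ to the equation for $\omega$, and pair with $\partial^\beta\omega$. The projection $\mathbb P$ drops out, $A$ has a favourable sign, and the top-order transport terms integrate to zero. The remaining commutators are sums of products $\partial^\mu f\,\partial^\nu g$, where $f$ and $g$ are components of $\nabla v$ and $|\mu|+|\nu|\le k-1$. Moser's inequality bounds them in $L^2$ by $C_k\|\nabla v\|_\infty\|v\|_{H^k}$.

### 5.3. Smooth data

Let $v_0\in\mathcal G^\infty$, and let $S_n$ be the sharp cutoff to horizontal frequencies $|\xi|\le n$. Consider the Friedrichs approximation
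$$\partial_tv_n+S_n\mathbb P(U_n\cdot\nabla_xv_n)+Av_n=0,\qquad v_n(0)=S_nv_0 .$$
It is a locally Lipschitz ODE in $S_n\mathcal G^k$ for each $k\ge3$, since $\nabla_x$ and $A$ are bounded on that space. The cutoff $S_n$ is an orthogonal projection that commutes with $\mathbb P$, $A$ and all derivatives. So the proof of (5.3) applies to $v_n$.

For $k=3$ this gives $E_3'\le CE_3^{3/2}$. Hence the $v_n$ exist and are uniformly bounded in $H^3$ on $[0,T_0]$, where $T_0=1/(C+C\|v_0\|_{H^3})$. By (5.3) and the equation, $v_n$ and $\partial_tv_n$ are then uniformly bounded on $[0,T_0]$ in every $H^k$.

By Arzelà–Ascoli, a subsequence converges locally uniformly, together with all its spatial derivatives. At each time, $v_n$ and $U_n\cdot\nabla_xv_n$ therefore converge weakly in every $H^k$. So the limit $v$ solves the time-integrated form of (5.1). It is bounded in every $H^k$, and repeated use of (5.1) shows that it is smooth.

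On the maximal interval of smooth existence, Proposition 6 and (5.3) give
$$\frac d{dt}\log(e+E_3)\le K\log(e+E_3).$$
Hence $\log(e+E_3)\le Ke^{Kt}$ and $\|\nabla v\|_\infty\le Ke^{Kt}$. The local existence time depends only on the $H^3$ norm, so the smooth solution is global. This proves the last assertion of the theorem.

By (5.2) and (5.3), smooth solutions also satisfy
$$\|v(t)\|_{H^k}\le L\|v_0\|_{H^k},\qquad\|v(t)-\tilde v(t)\|_2\le L\|v_0-\tilde v_0\|_2,\qquad L=\exp(K_ke^{Kt}). \tag{5.4}$$

### 5.4. Data in $H^s$

We finish by approximation, in the manner of Bona and Smith [BS]. Let $v_0\in\mathcal G^s$ with $s\ge3$, and let $k=\lfloor s\rfloor+1$. Fix an extension operator from $\Omega$ to $\mathbb R^3$ that is bounded on every $H^\sigma$, $\sigma\ge0$ ([St, Ch. VI] and interpolation).

For $j\ge0$, extend $v_0$, cut it off to frequencies $|\zeta|\le2^j$, restrict to $\Omega$, and apply $\mathbb P$. This gives data $v_0^{(j)}\in\mathcal G^\infty$ with $\|v_0^{(j)}\|_{H^3}\le C\|v_0\|_{H^3}$. By Plancherel and summation of geometric series,
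$$b_j:=4^{js}\|v_0-v_0^{(j)}\|_2^2+4^{j(s-k)}\|v_0^{(j)}\|_{H^k}^2\qquad\text{satisfies}\qquad\sum_{j\ge0}b_j\le C_s\|v_0\|_{H^s}^2 .$$

Let $v^{(j)}$ be the corresponding global smooth solutions. They satisfy (5.4) with a common $L$. Put $w_j=v^{(j)}-v^{(j-1)}$, with the conventions $v^{(-1)}=0$ and $b_{-1}=0$. For any finite set $\mathcal J$ of indices,
$$\Big\|\sum_{j\in\mathcal J}w_j\Big\|_{H^s}^2\le C_s\sum_{j\in\mathcal J}\Big(4^{js}\|w_j\|_2^2+4^{j(s-k)}\|w_j\|_{H^k}^2\Big)\le C_sL^2\sum_{j\in\mathcal J}(b_j+b_{j-1}).$$
The second inequality follows from (5.4). For the first, extend the $w_j$ to $\mathbb R^3$ and apply Cauchy–Schwarz at each frequency $\zeta$, using
$$\sum_{j\ge0}\Big(4^{js}+4^{j(s-k)}(1+|\zeta|^2)^k\Big)^{-1}\le C_s(1+|\zeta|^2)^{-s}.$$

Thus $v^{(j)}$ is Cauchy in $C([0,T];H^s)$ for every $T$. Its limit has datum $v_0$, solves (5.1), and satisfies (1.1). By (5.1) it also lies in $C^1([0,\infty);H^2)$. Uniqueness was proved in §5.2. This completes the proof of the theorem. ∎

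## References

[BKM] J. T. Beale, T. Kato, A. Majda, *Remarks on the breakdown of smooth solutions for the 3-D Euler equations*, Comm. Math. Phys. 94 (1984), 61–66.

[BS] J. L. Bona, R. Smith, *The initial-value problem for the Korteweg–de Vries equation*, Philos. Trans. Roy. Soc. London A 278 (1975), 555–601.

[Ca] M. Caselli, *Global regularity of critical SQG via a pointwise Leibniz commutator formula*, arXiv:2608.24375 (2026).

[CaV] L. Caffarelli, A. Vasseur, *Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation*, Ann. of Math. 171 (2010), 1903–1930.

[CET] P. Constantin, W. E, E. S. Titi, *Onsager's conjecture on the energy conservation for solutions of Euler's equation*, Comm. Math. Phys. 165 (1994), 207–209.

[CoV] P. Constantin, V. Vicol, *Nonlinear maximum principles for dissipative linear nonlocal operators and applications*, Geom. Funct. Anal. 22 (2012), 1289–1321.

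[CTV] P. Constantin, A. Tarfulea, V. Vicol, *Long time dynamics of forced critical SQG*, Comm. Math. Phys. 335 (2015), 93–141.

[DG] B. Desjardins, E. Grenier, *Derivation of quasi-geostrophic potential vorticity equations*, Adv. Differential Equations 3 (1998), 715–752.

[Ki] A. Kiselev, *Nonlocal maximum principles for active scalars*, Adv. Math. 227 (2011), 1806–1826.

[KN] A. Kiselev, F. Nazarov, *A variation on a theme of Caffarelli and Vasseur*, Zap. Nauchn. Sem. POMI 370 (2009), 58–72.

[KNV] A. Kiselev, F. Nazarov, A. Volberg, *Global well-posedness for the critical 2D dissipative quasi-geostrophic equation*, Invent. Math. 167 (2007), 445–453.

[NV] M. D. Novack, A. F. Vasseur, *Global in time classical solutions to the 3D quasi-geostrophic system for large initial data*, Comm. Math. Phys. 358 (2018), 237–267; arXiv:1610.04764.

[PV] M. Puel, A. Vasseur, *Global weak solutions to the inviscid 3D quasi-geostrophic equation*, Comm. Math. Phys. 339 (2015), 1063–1082.

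[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[Ta] M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, Springer, 1996.
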